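\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\pP}{\mathbb P}
\newcommand{\PP}{\mathfrak P}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\hH}{\mathscr H}
\newcommand{\vV}{\mathscr V}
\newcommand{\eE}{\mathscr E}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\newcommand{\sS}{\mathcal S}
\newcommand{\aA}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\FF}{\mathcal F}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sA}{\mathsf A}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bA}{\mathbf A}
\newcommand{\bx}{\mathbf x}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\lag}{\langle}
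\newcommand{\rag}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\diver}{div}

\newtheorem*{mt}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Lagrangian chaos and scalar mixing for the 2D Navier--Stokes system with bounded degenerate noise, without observability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 2D Navier--Stokes system driven by a bounded random force acting on a finite symmetric set of Fourier modes. For initial velocities in the invariant space generated by these modes, we prove that the Lagrangian flow is chaotic and mixes passive scalars exponentially fast if and only if the modes are not collinear. Mixing holds in $H^{-s}$ without loss of derivatives, in the optimal range $0<s<1$, and uniformly in the diffusivity. The coefficients of the noise are only required to have densities. In particular, no observability is assumed, so the force may be arbitrarily smooth in time between the integers. The proof rests on two abstract results. The first derives expansion of tangent vectors from a bound on the dimension of the set of singular controls. The second turns expansion into a strict contraction of a negative Sobolev norm.
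\end{abstract}

\tableofcontents

\section{Introduction}

A stirred fluid is expected to separate nearby particles exponentially fast and to homogenize any substance that it carries. For solutions of the Navier--Stokes system, such statements have been proved with the help of a random force. It is then natural to ask how little randomness suffices.

\subsection{Lagrangian chaos and scalar mixing}

On the torus $\T^2=\R^2/2\pi\Z^2$, consider the system
\begin{equation}\label{NS}
\partial_tu-\nu\Delta u+\lag u,\nabla\rag u+\nabla p=\eta,\qquad \diver u=0,\qquad u(0)=u_0,
\end{equation}
with viscosity $\nu>0$ and a random force $\eta$. Its Lagrangian flow $\phi^t:x\mapsto y(t)$ is defined by
\begin{equation}\label{ODE}
\dot y=u(t,y),\qquad y(0)=x,
\end{equation}
and a passive scalar with diffusivity $\kappa\ge0$ is a mean-zero solution of
\begin{equation}\label{AD}
\partial_t\rho+\lag u,\nabla\rag\rho=\kappa\Delta\rho,\qquad \rho(0)=\rho_0.
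\end{equation}
\emph{Lagrangian chaos} is the exponential growth of $D_x\phi^t$. \emph{Exponential scalar mixing} is the exponential decay of a negative Sobolev norm of $\rho(t)$.

Nersesyan, Zhang, and Zhou \cite{NZZ} proved Lagrangian chaos for a bounded noise acting on the eight modes $j\ne0$ with $|j_1|,|j_2|\le1$. Their result holds for almost every initial state with respect to the stationary measure. They assume that the coefficients of the noise have Lipschitz densities that are positive at zero, and that the noise is \emph{observable} in the sense of \cite{KNS}. Observability is a roughness condition, which no continuous function of time satisfies. Scalar mixing was left open in~\cite{NZZ}.

In this paper we prove scalar mixing, remove these assumptions on the noise, and determine the symmetric sets of modes for which chaos and mixing occur.

\subsection{Main result in the case of a decomposable noise}

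For $j\in\Z^2_*$, let $E_j=j^\perp\cos\lag j,x\rag$ if $j$ is lexicographically positive, and $E_j=j^\perp\sin\lag j,x\rag$ otherwise. Let $\II=-\II\subset\Z_*^2$ be finite and non-empty.

\begin{description}
\item[Structure of the noise.] {\sl For $t\in[k-1,k)$ we have $\eta(t)=\eta_k(t-k+1)$, where $\{\eta_k\}$ are independent copies of
\begin{equation}\label{noise}
\sum_{j\in\II}\sum_{l=1}^\infty b_{jl}\,\xi_{jl}\,\psi_l(t)E_j(x).
\end{equation}
Here
\begin{itemize}
\item $\{\psi_l\}$ is an orthonormal basis of $L^2(0,1)$,
\item $b_{jl}$ are non-zero numbers with $\sum b_{jl}^2<\infty$,
\item $\xi_{jl}$ are independent random variables in $[-1,1]$ with absolutely continuous laws.
\end{itemize}}
\end{description}

If $\II$ contains two non-parallel vectors of different lengths, let $\Gamma$ be the set of non-zero points of the lattice generated by $\II$. Otherwise, let $\Gamma=\II$. Denote by $Y^m$ the closed span of $\{E_j:j\in\Gamma\}$ in the space $V^m$ of divergence-free mean-zero fields of class $H^m$. It is invariant for \eqref{NS} and contains all the states attainable from rest. We have $Y^m=V^m$ when $\II$ generates $\Z^2$ and contains two different lengths, as is the case in \cite{NZZ}.

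\begin{mt}
Let $u_0\in Y^5$. If $\II$ lies on a line, then $|D_x\phi^t|\le C(1+t)$, and \eqref{AD} with $\kappa=0$ has a non-zero steady solution. If $\II$ does not lie on a line, then the following assertions hold for every $x\in\T^2$ and every unit vector $v\in\R^2$.
\begin{enumerate}
\item[\rm(i)] For any $p\in(0,2)$,
\begin{equation}\label{mom}
\E|D_x\phi^nv|^{-p}\le Ce^{-\gamma n},\qquad n\ge0.
\end{equation}
In particular, $\liminf_n\frac1n\log|D_x\phi^nv|\ge\lambda$ almost surely, with a constant $\lambda>0$ independent of $(u_0,x,v)$.
\item[\rm(ii)] For any $s\in(0,1)$, $\kappa\ge0$, and $\rho_0\in H^{-s}$,
\begin{align}
\E\|\rho(t)\|_{-s}^2&\le Ce^{-\gamma t}\|\rho_0\|_{-s}^2,&&t\ge0,\label{mix}\\
\kappa^{s}\,\E\|\rho(t)\|_{0}^2&\le Ce^{-\gamma t}\|\rho_0\|_{-s}^2,&&t\ge1,\ \kappa>0.\label{enh}
\end{align}
There is also a random variable $D_\kappa$ with $\E D_\kappa^2\le C$ such that, almost surely,
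\begin{equation}\label{que}
\|\rho(t)\|_{-s}\le D_\kappa e^{-\gamma t/4}\|\rho_0\|_1\quad\text{for all $t\ge0$ and $\rho_0\in H^1$}.
\end{equation}
\item[\rm(iii)] Suppose in addition that zero is in the support of the law of $\eta_1$. Then the process $(u(n),y(n))$ has a unique stationary measure $\mu\times\Leb$ on $Y^5\times\T^2$, and its law converges to it at the rate $Ce^{-\gamma n}$ in the dual-Lipschitz metric. There is $\lambda_+>0$, independent of $(u_0,x,v)$, such that almost surely
$$
\lim_{n\to\infty}\tfrac1n\log|D_x\phi^n|=\lim_{n\to\infty}\tfrac1n\log|D_x\phi^nv|=\lambda_+.
$$
\end{enumerate}
The constants $C,\gamma>0$ do not depend on $x,v,\kappa,\rho_0$. The rate $\gamma$ does not depend on $u_0$, and $C$ is uniform for $u_0$ in bounded subsets of $Y^5$.

The ranges are optimal: \eqref{mom} fails for $p\ge2$, and \eqref{mix} with $\kappa=0$ fails for $s=0$ and for $s\ge1$.
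\end{mt}

Assertion (iii) contains the Main Theorem of \cite{NZZ}. A more general version is given in Theorem~\ref{T:NS}. There the coefficients of the noise need not be independent, and any time-periodic force in $Y^7$ may be added. Thus, when $Y^m=V^m$, every smooth time-periodic force yields an exponential mixer once it is perturbed by an arbitrarily small noise of the form \eqref{noise}. Assertions (i) and (ii) do not rely on uniqueness of the stationary measure.

The result has two limitations. When $Y^m\ne V^m$, we prove nothing for initial velocities outside $Y^5$. Noises with finitely many degrees of freedom per unit time are covered only when they are close to an admissible one (Remark~\ref{R:stab}).

\subsection{Related literature}

For white-in-time noise that is non-degenerate at high frequencies, Bedrossian, Blumenthal, and Punshon-Smith proved Lagrangian chaos \cite{BBP1}, scalar mixing \cite{BBP2}, and uniformity in the diffusivity \cite{BBP3}. Cooperman and Rowan \cite{CR} obtained chaos and mixing, with $\kappa=0$, for white noise on a finite set of modes that generates $\Z^2$ and contains two different lengths. Bedrossian, Flynn, and Punshon-Smith \cite{BFP} introduced estimates of the type \eqref{mix}, for small $s$. Agresti, Cooperman, and Flynn \cite{ACF} showed that these estimates persist under small diffusion and under a slight mollification of white noise in time. These mixing results all rest on the geometric ergodicity of a two-point process, a method that goes back to \cite{DKK}.

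For bounded noise on a few modes, exponential mixing of the velocity is due to Kuksin, Nersesyan, and Shirikyan \cite{KNS}, under the observability assumption. To our knowledge, assertion (iii) is new without this assumption even for the velocity alone.

For i.i.d.\ conservative diffeomorphisms, DeWitt and Dolgopyat proved that expansion on average implies exponential mixing on surfaces \cite{DD1}, and that coexpansion on average implies an essential spectral gap in any dimension \cite{DD2}. Together with the ergodicity theorem of DeWitt, Dolgopyat, and Zhang \cite{DDZ}, the latter gives a spectral gap in Sobolev spaces of small index. Theorem~\ref{T:mix} below is a counterpart of these results on tori. It is a one-step estimate, so it applies to dependent maps. It also covers $C^1$ maps and all $s\in(0,1)$.

\subsection{Ideas of the proof}

\noindent{\bf Counting singular controls.} A control is singular if some covector annihilates the image of the linearized endpoint map. In \cite{KNS,NZZ}, observability shows that almost no control is singular. We do not know this in our setting, and we prove a weaker statement. The bracket computation of those papers shows that a singular control is determined, along an infinite-dimensional subspace, by the state and the covector. By a squeezing argument in the spirit of Foia\c s and Prodi \cite{FP}, singular trajectories along which the covector grows at most exponentially then have finitely many degrees of freedom per unit time. The noise has infinitely many, so such trajectories are superexponentially unlikely.

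\medskip\noindent{\bf Expansion.} This yields a gradient estimate of the type used in \cite{HM,CR}. We combine it with the classical fact that $-2$ is a zero of the moment Lyapunov function of an area-preserving cocycle (cf.~\cite{BS}) and obtain \eqref{mom} directly. Neither Furstenberg's criterion nor global controllability is needed.

\medskip\noindent{\bf Mixing.} As in \cite{BFP,DD2}, expansion contracts the high frequencies of a negative Sobolev norm. To treat the low frequencies at the same time, we use the weight $(1+h^2|k|^2)^{-s}$ with a small $h$. For $|k|\ll h^{-1}$, the corresponding squared norm is close to $\|\rho\|_0^2-sh^2\|\rho\|_1^2$. The first term is conserved, and $\|\rho\|_1^2$ grows on average. A resolvent identity joins the two regimes. The two-point process, which is the obstacle identified in \cite{NZZ}, does not appear.

\medskip
Section~\ref{S:abs} formulates the two abstract theorems and derives the first from a gradient estimate, which is established in Section~\ref{S:smooth}. The second is proved in Section~\ref{S:mix}. Section~\ref{S:NS} contains the application to \eqref{NS}, and Section~\ref{S:lin} verifies the abstract hypotheses. Two elementary facts are proved in the Appendix.

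\subsubsection*{Notation}
Scalars have zero mean, their Fourier coefficients are $\rho_k$, and $\|\rho\|_s^2=\sum_{k\neq0}|k|^{2s}|\rho_k|^2$. We set $\T=\R/2\pi\Z$ and $e_\theta=(\cos\theta,\sin\theta)$. Matrices carry the operator norm, and $\|\cdot\|_{\rm var}$ is the total mass of the variation of a measure. The dual-Lipschitz metric is defined by testing against $1$-Lipschitz functions bounded by $1$. A measure $\ell$ on a Hilbert space is \emph{continuous along} a vector $h$ if $\|\ell(\cdot+th)-\ell\|_{\rm var}\to0$ as $t\to0$. Such vectors form a linear space.

\section{Abstract results}\label{S:abs}

\subsection{Formulation}

Let $\hH_-\supset\hH\supset\vV\supset\vV_+$ be separable Hilbert spaces with dense compact embeddings. Let $E$ be a separable Hilbert space with a closed subspace $E_0$, and let
$$
S:\hH\times\T^2\times E\to\hH\times\T^2,\qquad \aA:\hH\times\T^2\times E\to \mathrm{SL}_2(\R)
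$$
be $C^1$ maps. Given i.i.d.\ random variables $\eta_n\in E$ whose law $\ell$ has compact support $\KK$, consider the system
$$
(u_n,y_n)=S(u_{n-1},y_{n-1},\eta_n),\qquad v_n=\aA(u_{n-1},y_{n-1},\eta_n)v_{n-1}.
$$
Write $v_n=e^{r_n}e_{\theta_n}$ and $z_n=(u_n,y_n,\theta_n)$. Let $\PP_n$ be the Markov operators of the process $(z_n,r_n)$.

Set $\TT=\hH\times\R^4$ and $\TT_-=\hH_-\times\R^4$. We denote by
$$
\sJ(z,\eta)\in\LL(\TT),\qquad\sA(z,\eta)\in\LL(E_0,\TT)
$$
the derivatives of the map $(z_0,r_0,\eta_1)\mapsto(z_1,r_1)$ with respect to the state and with respect to the noise in the directions of $E_0$. They do not depend on $r_0$. We make three hypotheses.

\begin{description}
\item[(H$_1$) Regularity.] {\sl There are a compact set $X\subset\vV$ and a ball $\KK'\subset E$ containing the closed unit neighborhood of $\KK$ such that $S(X\times\T^2\times\KK')\subset X\times\T^2$. Let $Z=X\times\T^3$, with the metric $d$ induced by $\vV$. The maps $\aA$ and $\sJ$ are bounded on $Z\times\KK'$. On $Z\times\KK$, the first component of $S$ is Lipschitz with values in $\vV_+$, and $\sJ$ is Lipschitz with values in $\LL(\TT_-,\TT)$.}

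\item[(H$_2$) Continuity of the noise.] {\sl The space $\mathcal C$ of vectors of $E_0$ along which $\ell$ is continuous is dense in $E_0$.}

\item[(H$_3$) Rigidity of singular controls.] {\sl The set
$$
\sS=\{(z,\eta,\sigma)\in Z\times\KK\times\TT^*:\ |\sigma|=1,\ \sA(z,\eta)^*\sigma=0\}
$$
is a countable union of sets $\sS_i$, $i\ge1$, with the following property. For each $i$ there are $C_i\ge1$ and an infinite-dimensional subspace $F_i\subset E_0$ such that any two triples in $\sS_i$ satisfy}
\begin{equation}\label{rigid}
\|\eta-\eta'\|\le C_i\bigl(d(z,z')+|\sigma-\sigma'|+\dist(\eta-\eta',F_i)\bigr).
\end{equation}
\end{description}

\begin{theorem}\label{T:exp}
Under {\rm(H$_1$)--(H$_3$)}, for any $p\in(0,2)$ there are $C,\gamma>0$ such that $\E|v_n|^{-p}\le Ce^{-\gamma n}|v_0|^{-p}$ for all $z_0\in Z$ and $n\ge0$.
\end{theorem}

The second result is independent of this framework. For a scalar $\rho$ on $\T^d$, put
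$$
N_h(\rho)=\sum_{k\ne0}(1+h^2|k|^2)^{-s}|\rho_k|^2 .
$$
For fixed $h>0$, this is equivalent to $\|\rho\|_{-s}^2$.

\begin{theorem}\label{T:mix}
Let $d\ge2$, $s,\vartheta\in(0,1)$, and $M\ge1$, and let $\varpi$ be a modulus of continuity. There are $h,c>0$ with the following property. Let $f$ be a random volume-preserving $C^1$ diffeomorphism of $\T^d$ such that, almost surely, $|Df|,|(Df)^{-1}|\le M$ and $Df$ has modulus of continuity $\varpi$. If
\begin{equation}\label{coexp}
\E|Df(x)^{-\rm T}\omega|^{-2s}\le\vartheta\quad\text{for all $x\in\T^d$ and $|\omega|=1$},
\end{equation}
then $\E N_h(\rho\circ f^{-1})\le(1-c)N_h(\rho)$ for every mean-zero $\rho\in H^{-s}$.
\end{theorem}

\subsection{Proof of Theorem~\ref{T:exp}}

Let $C_0\ge1$ bound $|\aA|$ and $\|\sJ\|_{\LL(\TT)}$ on $Z\times\KK'$, as well as $\|\sJ\|_{\LL(\TT_-,\TT)}$ on $Z\times\KK$. Set $\Lambda=\log C_0$, so that $|r_n-r_0|\le\Lambda n$. Derivatives of functions are measured in the norm dual to $\TT$. The following lemma is proved in Section~\ref{S:smooth}.

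\begin{lemma}\label{L:grad}
For any $K>0$ there are $n\ge1$ and $C>0$ such that, for any $C^1$ function $g:\hH\times\T^3\times\R\to\mathbb C$ and any $(z,r)\in Z\times\R$,
\begin{equation}\label{grad}
|D\PP_ng(z,r)|\le C\sup|g|+e^{-Kn}\sup|Dg|,
\end{equation}
where the suprema are taken over $Z\times[r-\Lambda n,r+\Lambda n]$.
\end{lemma}

For $a\in\mathbb C$ with $|{\rm Re}\,a|\le2$, write $\PP_ke^{ar}=e^{ar}f_k^a(z)$. Let $\|\cdot\|_\infty$ be the supremum over $Z$. Applying \eqref{grad} at $r=0$ with $K=2\Lambda+1$, we find $n_1\ge1$ such that
\begin{equation}\label{DF}
\|Df^a_{k+n_1}\|_\infty\le C_a\|f_k^a\|_\infty+\tfrac12\|Df_k^a\|_\infty,\qquad k\ge0.
\end{equation}

\paragraph{Step 1.} Take $a=-2$. For $A\in\mathrm{SL}_2(\R)$, the ellipse $\{|Av|\le1\}$ has area $\pi$, so
\begin{equation}\label{area}
\frac1{2\pi}\int_\T|Ae_\theta|^{-2}\dd\theta=1.
\end{equation}
Hence the positive function $f_k^{-2}$ has mean $1$ in $\theta$, and $\|f_k^{-2}\|_\infty\le2\pi\e^{-1}+\e\|Df_k^{-2}\|_\infty$ for $\e\in(0,1)$. Substituting this into \eqref{DF} with a small $\e$ and iterating, we get
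\begin{equation}\label{minus2}
\sup_k\|f_k^{-2}\|_\infty<\infty.
\end{equation}

\paragraph{Step 2.} Take $a=it$ with real $t\ne0$. The numbers $m_k=\|f_k^{it}\|_\infty\le1$ decrease to a limit $m$. We claim that $m=0$. By \eqref{DF}, the functions $g_k=\PP_ke^{itr}$ satisfy $|Dg_k|\le L$ on $Z\times\R$, with $L$ independent of $k$.

Fix $K$, and take $n$ and $C$ from Lemma~\ref{L:grad}. Start the process at a point where $|g_{k+n}|=m_{k+n}$, and let $c_k$ be the value of $g_{k+n}$ there. Then
$$
\E|g_k(z_n,r_n)-c_k|^2\le m_k^2-m_{k+n}^2\to0\quad\text{as }k\to\infty.
$$
Let $\chi:\mathbb C\to\mathbb C$ be smooth, $1$-Lipschitz, bounded by $2\e$, and equal to the identity on the disc of radius $\e$. We apply \eqref{grad} to $\chi(g_k-c_k)$. The remainder $g_k-c_k-\chi(g_k-c_k)$ has derivative bounded by $2L$, and this derivative vanishes where $|g_k-c_k|<\e$. Since $\partial_rg_{k+n}=itg_{k+n}$, we obtain
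$$
|t|\,m_{k+n}\le2C\e+e^{-Kn}L+2LC_0^n\,\pP\{|g_k(z_n,r_n)-c_k|\ge\e\}.
$$
Letting $k\to\infty$, then $\e\to0$, and then $K\to\infty$, we conclude that $m=0$.

\paragraph{Step 3.} Let $r_0=0$ and $R>0$. Esseen's concentration inequality, Step 2, and dominated convergence give
$$
\sup_{z_0\in Z}\pP\{|r_k|\le R\}\le CR\int_{-1/R}^{1/R}\|f_k^{it}\|_\infty\,\dd t\to0\quad\text{as }k\to\infty.
$$
Moreover,
$$
\E e^{-pr_k}\le e^{-pR}+e^{pR}\,\pP\{|r_k|\le R\}+e^{-(2-p)R}\|f_k^{-2}\|_\infty.
$$
By \eqref{minus2}, the right-hand side is at most $1/2$ on $Z$ if we choose first $R$ and then $k$ large. The Markov property completes the proof.\qed

\section{Smoothing via controllability}\label{S:smooth}

Given $z_0\in Z$ and $\bet=(\eta_1,\dots,\eta_n)$, write $\sJ_k=\sJ(z_{k-1},\eta_k)$ and $\sA_k=\sA(z_{k-1},\eta_k)$. The derivatives of $(z_n,r_n)$ with respect to the initial state and to the noise are
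$$
\bJ_n=\sJ_n\cdots\sJ_1,\qquad\bA_n(h_1,\dots,h_n)=\sum_{k=1}^n\sJ_n\cdots\sJ_{k+1}\sA_kh_k.
$$
Let $\Pi_n$ be the orthogonal projection of $\TT$ onto $({\rm Im}\,\bA_n)^\perp$. Then $\Delta_n=\|\Pi_n\bJ_n\|$ measures the part of an initial perturbation that the noise cannot compensate.

\begin{proposition}\label{P:count}
Under {\rm(H$_1$)--(H$_3$)}, for any $K>0$ there is $C>0$ such that $\pP\{\Delta_n>e^{-Kn}\}\le Ce^{-Kn}$ for all $z_0\in Z$ and $n\ge1$.
\end{proposition}

\subsection{Singular chains}

A \emph{singular chain} over $(z_0,\bet)\in Z\times\KK^n$ is a sequence of unit vectors $\sigma_0,\dots,\sigma_n\in\TT^*$ such that, for $1\le k\le n$,
$$
\sA_k^*\sigma_k=0,\qquad\sigma_{k-1}=a_k\sJ_k^*\sigma_k\quad\text{with }a_k>0.
$$
Note that $a_k\ge C_0^{-1}$. Fix $K$ and set $R=(C_0e^K)^4$. We call a time $k\in[1,n-1]$ \emph{regular} if
\begin{equation}\label{reg}
a_{k+1}\cdots a_l\le R^{l-k}\quad\text{for all }l\in(k,n].
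\end{equation}
At a regular time, $|\sigma_k|_{\TT_-^*}\le C_0R$. Hence $\sigma_k$ lies in a fixed compact set $\Sigma$ of unit vectors of $\TT^*$.

The product $Z\times\KK\times\TT^*$ carries the sum metric. The events considered below are projections of Borel sets, so they are universally measurable.

\begin{lemma}\label{L:rare}
For any $i\ge1$ and $\delta>0$ there are $\e,C>0$ such that, for all $z_0\in Z$ and $n\ge1$, the following event has probability at most $Ce^{-Kn}$: some singular chain has at least $\delta n$ regular times $k$ at which $(z_{k-1},\eta_k,\sigma_k)$ lies in the open $\e$-neighborhood of $\sS_i$.
\end{lemma}

\begin{proof}
Fix $G\subset[1,n-1]$ with $|G|\ge\delta n$. Let $\Omega_G\subset\KK^n$ be the set of $\bet$ over which some chain has the stated properties at every $k\in G$. There are at most $2^n$ sets $G$.

\paragraph{Step 1: labels.} Set $\vartheta=(60C_iR)^{-1}$. If $W'\subset W$ is a compact embedding of Hilbert spaces and $\epsilon'>0$, there is a finite-rank projection $P$ with $|f|_W\le|Pf|_W+\epsilon'|f|_{W'}$. We apply this to $\vV_+\subset\vV$ and $\TT_-^*\subset\TT^*$, and choose projections $P$ and $P'$ with $\epsilon'$ small compared to $\vartheta$ and the constants in (H$_1$).

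The points $(Pu_k,y_k,\theta_k,P'\sJ_k^*\sigma_k)$ lie in a bounded subset of a space of some dimension $N$, which does not depend on $\e$. Partition this subset, and also $\Sigma$, into cells of diameter at most $\e$. The \emph{label} of a chain is the list of the cells containing these points for $1\le k\le n$, together with the cell containing $\sigma_{k_*}$, where $k_*=\max G$. There are at most $C_\e(C/\e)^{Nn}$ labels.

Take two chains with the same label, over $(z_0,\bet)$ and $(z_0,\bet')$. Put
$$
\mathsf z_k=d(z_k,z_k'),\qquad\mathsf s_k=|\sigma_k-\sigma_k'|,\qquad D=\max_k\|\eta_k-\eta_k'\|.
$$
By (H$_1$) and the choice of the projections,
$$
\mathsf z_k\le\e+\vartheta(\mathsf z_{k-1}+D),\qquad
|\sJ_k^*\sigma_k-\sJ_k'^*\sigma_k'|\le\e+\vartheta(\mathsf s_k+\mathsf z_{k-1}+D).
$$
As $\mathsf z_0=0$, the first inequality gives $\mathsf z_k\le2\e+2\vartheta D$. Since $\bigl|f/|f|-g/|g|\bigr|\le2|f-g|/|f|$, the second then gives
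$$
\mathsf s_{k-1}\le2a_k(\vartheta\mathsf s_k+2\e+2\vartheta D).
$$
Let $k\in G$ be regular for the first chain. We iterate the last inequality from $k$ to $k_*$, using \eqref{reg}, $4R\vartheta\le1$, and $\mathsf s_{k_*}\le\e$. This yields $\mathsf s_k\le8R(\e+\vartheta D)+\e$, so that
\begin{equation}\label{sq}
\mathsf z_{k-1}+\mathsf s_k\le11R(\e+\vartheta D),\qquad k\in G.
\end{equation}

\paragraph{Step 2: labelled sets are thin.} Choose an integer $M$ with $M\delta/2\ge N+1$. By (H$_2$), we can approximate $M$ orthonormal vectors of $F_i$ by vectors of $\mathcal C$. This gives an $M$-dimensional subspace $F\subset\mathcal C$ such that $\dist(h,F_i)\le\|h\|/(2C_i)$ for $h\in F$.

Suppose that $\bet,\bet'\in\Omega_G$ are realized by chains with the same label, that $\eta_k=\eta_k'$ for $k\notin G$, and that $\eta_k-\eta_k'\in F$ for $k\in G$. Applying \eqref{rigid} to nearby triples of $\sS_i$, we get
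$$
\|\eta_k-\eta_k'\|\le2C_i(\mathsf z_{k-1}+\mathsf s_k+4\e),\qquad k\in G.
$$
By \eqref{sq}, $D\le30C_iR(\e+\vartheta D)$, that is,
\begin{equation}\label{thin}
D\le\e/\vartheta.
\end{equation}

\paragraph{Step 3: the measure estimate.} Let $\ell_\beta$ be the law of $\eta_1+\beta\zeta$, where $\zeta$ is independent of $\eta_1$ and uniform on the unit ball of $F$. As $F\subset\mathcal C$ is finite-dimensional, $m_\beta:=\|\ell-\ell_\beta\|_{\rm var}\to0$ as $\beta\to0$. Take $\beta$ with $m_\beta\le1$. Write $\ell=\ell'+\ell''$, where $\ell'=\min(\ell,\ell_\beta)$ and $\ell''$ has mass at most $m_\beta$.

Expand $\ell^{\otimes n}$ in the coordinates belonging to $G$. There are at most $2^n$ terms. A term with at least $|G|/2$ factors $\ell''$ has mass at most $m_\beta^{\delta n/2}$.

In any other term, replace each factor $\ell'$ by the larger measure $\ell_\beta$, and fix all the variables except the corresponding vectors $\zeta_k$. By \eqref{thin}, the part of $\Omega_G$ realized by a given label confines each $\zeta_k$ to a ball of radius $\e/(\vartheta\beta)$. For $\e\le\vartheta\beta$, the measure of this part is therefore at most $(\e/\vartheta\beta)^{(N+1)n}$.

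Summing over the labels, the terms, and the sets $G$, we bound the probability in question by
$$
4^n\bigl(m_\beta^{\delta n/2}+C_\e(C'\e)^n\bigr),\qquad C'=C^N(\vartheta\beta)^{-N-1}.
$$
It remains to choose first $\beta$ and then $\e$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:count}]
Let $n\ge4$ and $\Delta_n>e^{-Kn}$. Then there is a unit covector $\sigma_n$ annihilating ${\rm Im}\,\bA_n$ with $|\bJ_n^*\sigma_n|>e^{-Kn}$. Its normalized pullbacks form a singular chain with $a_1\cdots a_n<e^{Kn}$.

The numbers $b_k=\log(C_0a_k)$ are non-negative, and their sum is less than $\frac n4\log R$. Each irregular time $k$ is the left end of an interval $[k,l)$ with $b_{k+1}+\dots+b_l>(l-k)\log R$. Selecting such intervals greedily from the left, we cover the irregular times by disjoint intervals of total length at most $n/4$. Thus at least $n/2$ times are regular.

At these times, $(z_{k-1},\eta_k,\sigma_k)$ belongs to the compact set $\sS\cap(Z\times\KK\times\Sigma)$. Let $U_i$ be the neighborhood of $\sS_i$ given by Lemma~\ref{L:rare} with $\delta=2^{-i-1}$. Finitely many sets $U_1,\dots,U_{i_0}$ cover our compact set. Since $\sum_{i\le i_0}2^{-i-1}<1/2$, some $U_i$ with $i\le i_0$ is visited at $2^{-i-1}n$ or more regular times. The probability of this is at most $Ce^{-Kn}$.
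\end{proof}

\subsection{Proof of Lemma~\ref{L:grad}}

We have $\Delta_n\le C_0^n$. Using Proposition~\ref{P:count} with a larger value of $K$, we find $n$ such that $\E\Delta_n<\e:=e^{-Kn}/3$ for all $z=z_0\in Z$.

Let $\{H_i\}$ be finite-rank operators $\TT\to\mathcal C^n$ that are norm-dense among the finite-rank operators $\TT\to E_0^n$. The operator $\bJ_n$ is compact by (H$_1$), so
$$
\Delta_n=\inf_i\|\bJ_n-\bA_nH_i\|.
$$
The continuous functions $z\mapsto\E\min_{i\le N}\|\bJ_n-\bA_nH_i\|$ decrease to $\E\Delta_n$ as $N\to\infty$. By compactness of $Z$, one of them is less than $\e$ everywhere on $Z$. Fix this $N$, and let $H=H(z,\bet)$ be the first minimizer. Let $F\subset\mathcal C^n$ be a finite-dimensional space containing the images of $H_1,\dots,H_N$.

Let $\zeta$ be independent of $\bet$, with a smooth density $\varrho$ supported in the unit ball of $F$. A superscript $\beta$ will indicate that $\bet$ is replaced by $\bet+\beta\zeta\in(\KK')^n$. We keep $H=H(z,\bet)$ unchanged. The law of $\bet+\beta\zeta$ converges to $\ell^{\otimes n}$ in variation as $\beta\to0$. Also, $\bJ_n$ and $\bA_n$ are continuous at each point of the compact set $Z\times\KK^n$. Hence there is $\beta\in(0,1)$ such that, for all $z\in Z$ and unit $\tau\in\TT$,
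\begin{gather*}
\bigl|D\PP_ng(z,r)\tau-\E\,Dg(z_n^\beta,r_n^\beta)\bJ_n^\beta\tau\bigr|\le\e\sup|Dg|,\\
\E\|\bJ_n^\beta-\bA_n^\beta H\|\le2\e.
\end{gather*}
Since $H\tau\in F$ does not depend on $\zeta$, an integration by parts in $\zeta$ gives
$$
\bigl|\E\,Dg(z_n^\beta,r_n^\beta)\bA_n^\beta H\tau\bigr|\le\beta^{-1}\|\nabla\varrho\|_{L^1}\max_{i\le N}\|H_i\|\,\sup|g|.
$$
These three inequalities imply \eqref{grad}.\qed

\section{Mixing via expansion}\label{S:mix}

Here we prove Theorem~\ref{T:mix}. By density, we may assume that $\rho$ is smooth. Let $h\le1$. Norms and scalar products of functions are those of $L^2$ for the normalized measure. Constants depend only on $d,s,\vartheta,M,\varpi$, unless a subscript indicates otherwise.

\subsection{A resolvent identity}

Put $a=(Df)^{-1}(Df)^{-\rm T}$ and $b=a-I$. Let $L_a=-\diver(a\nabla\,\cdot\,)$, defined by its quadratic form. Composition with $f$ is unitary and conjugates $-\Delta$ to $L_a$. Therefore
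$$
N_h(\rho\circ f^{-1})=\lag(1+h^2L_a)^{-s}\rho,\rho\rag.
$$
With $m(\dd t)=\pi^{-1}\sin(\pi s)\,t^{s-1}(1-t)^{-s}\dd t$ on $(0,1)$, we have for $X\ge0$
\begin{equation}\label{beta}
\int\frac{m(\dd t)}{1+tX}=(1+X)^{-s},\qquad\int\frac{t\,m(\dd t)}{(1+tX)^2}=s(1+X)^{-s-1}.
\end{equation}
For $t\in(0,1)$, define
\begin{gather*}
\lambda=h\sqrt t,\qquad\partial=\lambda\nabla,\qquad R_a=(1+\lambda^2L_a)^{-1},\qquad R=R_I,\\
T_a=\partial R_a\partial^*,\qquad\FF_a=b-bT_ab.
\end{gather*}
The operators $R_a$, $\partial R_a$, $R_a\partial^*$, and $T_a$ are bounded on $L^2$, uniformly in $\lambda$. The second resolvent identity reads $R-R_a=R\,\partial^*\FF_a\partial R$. Setting $U=h\nabla\rho$ and $V_t=\sqrt t\,RU$, we thus have
\begin{equation}\label{diff}
N_h(\rho)-N_h(\rho\circ f^{-1})=\int\lag\FF_aV_t,V_t\rag\,m(\dd t).
\end{equation}
By \eqref{beta}, for any vector field $W$,
$$
\int\|\sqrt t\,RW\|^2m(\dd t)=s[W]^2,\quad\text{where}\quad[W]^2:=\sum_k(1+h^2|k|^2)^{-s-1}|W_k|^2.
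$$
Since $\rho$ has zero mean, $[U]^2\ge\frac12h^2N_h(\rho)$. So it suffices to bound the expectation of \eqref{diff} from below by $c[U]^2$.

\subsection{Freezing the coefficients}

Given $\e>0$, choose deterministic smooth functions $\chi_i$ with $\sum_i\chi_i^2=1$, and points $x_i$, such that $|a-a_i|\le\e$ on $\supp\chi_i$, where $a_i=a(x_i)$.

For a vector field $g$, let $\psi=R_a\partial^*g$. Multiplying the equation for $\psi$ by $\chi_i$, we find
$$
(1+\lambda^2L_{a_i})(\chi_i\psi)=\partial^*\bigl(\chi_ig+\chi_i(a_i-a)\partial\psi+\lambda\psi\,a_i\nabla\chi_i\bigr)+\lambda\nabla\chi_i\cdot(g-a\partial\psi).
$$
Applying $\partial R_{a_i}$ gives
$$
\|\chi_iT_ag-T_{a_i}\chi_ig\|\le C\e\|\chi_iT_ag\|+C_\e h\|g\|.
$$
Consequently,
$$
\|\chi_i\FF_aV-\FF_{a_i}\chi_iV\|\le C\e\bigl(\|\chi_iV\|+\|\chi_iT_abV\|\bigr)+C_\e h\|V\|.
$$
We pair with $\chi_iV$, sum over $i$, and use the Cauchy--Schwarz inequality:
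$$
\lag\FF_aV,V\rag\ge\sum_i\lag\FF_{a_i}\chi_iV,\chi_iV\rag-(C\e+C_\e h)\|V\|^2.
$$
For any smooth $\chi$, the identity $\chi R-R\chi=-\lambda^2R[\Delta,\chi]R$ shows that
$$
\|\chi V_t-\sqrt t\,R(\chi U)\|\le C_\chi h\|V_t\|.
$$
It follows that $[\chi U]\le C_\chi[U]$ and that $W^i=\chi_iU$ satisfy $\sum_i[W^i]^2\ge(1-C_\e h)[U]^2$. It also follows that \eqref{diff} is at least
\begin{equation}\label{frozen}
\sum_i\int t\,\lag\FF_{a_i}RW^i,RW^i\rag\,m(\dd t)-(C\e+C_\e h)[U]^2.
\end{equation}

\subsection{Positivity of the symbol}

Fix $i$ and $k\in\Z^d$, and write $a,b$ for their values at $x_i$. Let $X=h^2|k|^2$, $\omega=k/|k|$ (any unit vector if $k=0$), and $\alpha=\lag a\omega,\omega\rag$. The mode $k$ contributes $\Phi(W^i_k)$ to the sum in \eqref{frozen}, where
$$
\Phi(W)=\int\frac t{(1+tX)^2}\Bigl(\lag bW,W\rag-\frac{tX}{1+t\alpha X}|\lag bW,\omega\rag|^2\Bigr)m(\dd t),\qquad W\in\mathbb C^d.
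$$
This Hermitian form has norm at most $C(1+X)^{-s-1}$. For $X>0$, \eqref{beta} gives
$$
\Phi(\omega)=X^{-1}\bigl((1+X)^{-s}-(1+\alpha X)^{-s}\bigr).
$$
Assumption \eqref{coexp} says that $\E\alpha^{-s}\le\vartheta$. The function $y\mapsto(1+Xy^{-1/s})^{-s}$ has derivative $X(y^{1/s}+X)^{-s-1}$, so it is increasing and concave. With $\gamma=\vartheta^{-1/s}>1$, Jensen's inequality yields
$$
\E\Phi(\omega)\ge X^{-1}\bigl((1+X)^{-s}-(1+\gamma X)^{-s}\bigr)\ge c(1+X)^{-s-1}.
$$
Denoting by $W^\perp$ the component of $W$ orthogonal to $\omega$, we deduce that
$$
\E\Phi(W)\ge(1+X)^{-s-1}\bigl(c|W|^2-C|W^\perp|^2\bigr).
$$
Jensen's inequality and \eqref{coexp} also give $\E b\ge(\gamma-1)I$. Hence $\E\Phi(W)\ge(s(\gamma-1)-CX)|W|^2$. Using this bound for small $X$ and the previous one otherwise, we get
$$
\E\Phi(W)\ge(1+X)^{-s-1}\bigl(c|W|^2-CX|W^\perp|^2\bigr)\quad\text{for all }X\ge0.
$$
Now $X|(W_k^i)^\perp|^2=h^2|k\wedge W_k^i|^2$. As $U$ is a gradient, the curl of $W^i$ is $\nabla\chi_i\wedge U$. The negative terms therefore add up to at most $Ch^2\sum_i[\nabla\chi_i\wedge U]^2\le C_\e h^2[U]^2$. Thus the expectation of \eqref{frozen} is at least $(c-C\e-C_\e h)[U]^2$. Choosing first $\e$ and then $h$ small completes the proof of Theorem~\ref{T:mix}.\qed

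\section{Application to the Navier--Stokes system}\label{S:NS}

\subsection{Formulation}

Let $\II$ and $Y^m$ be as in the Introduction, and set
$$
\eE=\operatorname{span}\{E_j:j\in\II\},\qquad E=L^2(0,1;Y^7),\qquad E_0=L^2(0,1;\eE).
$$
As before, $\eta(t)=\eta_k(t-k+1)$ on $[k-1,k)$.

\begin{description}
\item[(N)] {\sl The random variables $\eta_k\in E$ are i.i.d. Their law $\ell$ has compact support $\KK$ and is continuous along a dense set of vectors of $E_0$.}
\end{description}

\begin{theorem}\label{T:NS}
If $\II$ does not lie on a line and {\rm(N)} holds, then assertions {\rm(i)--(iii)} of the Main Theorem hold, and the ranges of $p$ and $s$ are optimal.
\end{theorem}

The law of \eqref{noise} is supported in a Hilbert cube. It is continuous along each vector $\psi_lE_j$, because translations are continuous in $L^1(\R)$. So it satisfies (N), and so does any translate of it by an element of $E$.

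If $\II$ lies on the line spanned by $j$, then $u=U(t,\lag j,x\rag)j^\perp$ is a bounded shear flow. In this case $D_x\phi^t$ grows at most linearly, and $\cos\lag j,x\rag$ is a steady scalar. Hence Theorem~\ref{T:NS} implies the Main Theorem.

We apply Section~\ref{S:abs} with
$$
(\hH_-,\hH,\vV,\vV_+)=(Y^3,Y^4,Y^7,Y^8),
$$
with $S$ the time-one map of \eqref{NS}, \eqref{ODE}, and with $\aA=D_x\phi^1$. We use the standard regularity and dissipativity theory of the 2D Navier--Stokes system \cite{BV,KS}. Solutions depend smoothly on $(u_0,\eta)$ in $C([0,1],V^4)$, and $V^4\subset C^2$, so $S$ and $\aA$ are $C^1$.

Fix a ball $\KK'\subset E$ containing the closed unit neighborhood of $\KK$. For controls $\eta_k\in\KK'$, trajectories issued from a bounded subset of $Y^m$, $4\le m\le8$, stay bounded in $Y^m$. After a uniform time, they remain in a fixed ball $\mathcal B$ of $Y^8$. Let $X$ be the closure in $Y^7$ of the set of states attainable from $\mathcal B$ at integer times $n\ge0$. Then $X\supset\mathcal B$ is invariant, bounded in $Y^8$, and compact in $Y^7$.

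\subsection{Proof of Theorem~\ref{T:NS}}

Hypothesis (H$_2$) is part of (N), and (H$_1$) and (H$_3$) are verified in Section~\ref{S:lin}. We also use the following energy inequality, proved in the Appendix:
\begin{equation}\label{energy}
\frac{\dd}{\dd t}\|\rho\|_{-s}^2+2\kappa\|\rho\|_{1-s}^2\le C\|u\|_{V^4}\|\rho\|_{-s}^2,\qquad0<s<1.
\end{equation}
Until the velocity enters $X$, the Jacobian and the growth of $\|\rho\|_{-s}$ are bounded by deterministic constants. By the Markov property, we may therefore assume that $u_0\in X$.

\paragraph{Step 1: assertion (i).} Theorem~\ref{T:exp} gives \eqref{mom}. Taking $p=1$, we get $\pP\{|D_x\phi^nv|\le e^{\gamma n/2}\}\le Ce^{-\gamma n/2}$, and the Borel--Cantelli lemma applies. By \eqref{area} and Jensen's inequality, \eqref{mom} fails for $p\ge2$.

\paragraph{Step 2: assertion (ii).} Choose $n$ such that $\E|D_x\phi^nv|^{-2s}\le1/4$ for all $u_0\in X$, $x$, and $v$. As in \cite{BBP3,ACF}, we represent diffusion by Brownian translations. Let $\phi_\kappa^t$ be the flow of $\dd y=u(t,y)\dd t+\sqrt{2\kappa}\,\dd W$, where $W$ is a planar Brownian motion independent of $\eta$. Then
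$$
\rho(n)=\E_W\bigl[\rho_0\circ(\phi_\kappa^n)^{-1}\bigr].
$$
The maps $\phi_\kappa^n$ preserve area, and their first two derivatives obey deterministic bounds independent of $\kappa$. By Gr\"onwall's lemma,
$$
|D_x\phi_\kappa^n-D_x\phi^n|\le C_n\sqrt\kappa\,\sup_{[0,n]}|W|.
$$
Since $|A^{-\rm T}\omega|=|A\omega^\perp|$ for $A\in\mathrm{SL}_2(\R)$, condition \eqref{coexp} holds for $f=\phi_\kappa^n$ with $\vartheta=1/2$, provided that $\kappa\le\kappa_0$ for some $\kappa_0>0$. Theorem~\ref{T:mix} and the convexity of $N_h$ give
$$
\E N_h(\rho(n))\le(1-c)N_h(\rho_0)\quad\text{for all $u_0\in X$ and $\rho_0\in H^{-s}$}.
$$
We iterate this by conditioning on the past, and use \eqref{energy} at intermediate times. This proves \eqref{mix} for $\kappa\le\kappa_0$.

For $\kappa>0$, the norm $\|\rho\|_0$ is non-increasing. By interpolation and \eqref{energy},
\begin{equation}\label{gain}
\|\rho(t+1)\|_0^2\le\int_t^{t+1}\|\rho\|_{-s}^{2-2s}\|\rho\|_{1-s}^{2s}\,\dd\tau\le C\kappa^{-s}\|\rho(t)\|_{-s}^2.
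\end{equation}
As $\|\rho(t)\|_0\le e^{-\kappa(t-1)}\|\rho(1)\|_0$ for $t\ge1$, this gives \eqref{mix} for $\kappa\ge\kappa_0$. Then \eqref{enh} follows from \eqref{mix} and \eqref{gain}.

To prove \eqref{que}, let $\rho^k$ be the solution with datum $e^{i\lag k,x\rag}$, and set
$$
D_\kappa^2=C\sum_{n\ge0}e^{\gamma n/2}\sum_{k\ne0}|k|^{-2}\|\rho^k(n)\|_{-s}^2.
$$
Its expectation is bounded by \eqref{mix}, since $\sum|k|^{-2-2s}<\infty$. The Cauchy--Schwarz inequality and \eqref{energy} give \eqref{que}.

Finally, let $\kappa=0$. For $s=0$ the norm is conserved. For $s\ge1$, let $\rho_0$ be the mean-zero part of $\e^{-2}\varrho(x/\e)$, where $\varrho\ge0$ is a smooth bump normalized so that this function has mean one. Put $\Sigma_\e=\sum_{0<|k|\le1/\e}|k|^{-2s}$. Then
$$
\|\rho_0\|_{-s}^2\le\Sigma_\e+C\e^{2s-2}=(1+o(1))\Sigma_\e.
$$
At a fixed time $t$, the transported bump is supported in a ball of radius $C_t\e$. So $|\rho_k(t)|\ge1-C_t\e|k|$, and $\|\rho(t)\|_{-s}^2\ge(1-o(1))\Sigma_\e$ as $\e\to0$, uniformly in the noise. This rules out \eqref{mix}.

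\paragraph{Step 3: mixing of the Lagrangian process.} Assume that $0\in\KK$. Let $g$ be a real $C^1$ function on $Y^4\times\T^2$. Oscillations and suprema are taken over $X\times\T^2$. Iterating \eqref{grad} with $K=1$, we get
\begin{equation}\label{DF2}
\|D\PP_kg\|_\infty\le C_1\osc g+C_1e^{-k}\|Dg\|_\infty,\qquad k\ge0.
\end{equation}

Suppose first that $g=g(u)$. The argument in this case is that of \cite{HM2}. Unforced trajectories tend to zero and $0\in\KK$. So there are $m\ge1$ and an event of probability $p_0>0$ on which all the trajectories issued from $X$ lie, at time $m$, in the convex set $\mathcal B$ and within $(4C_1)^{-1}$ of zero in $V^4$. Hence
\begin{align*}
\osc\PP_{m+k}g&\le(1-p_0)\osc g+\frac{p_0}{2C_1}\|D\PP_kg\|_\infty\\
&\le\Bigl(1-\frac{p_0}2\Bigr)\osc g+e^{-k}\|Dg\|_\infty.
\end{align*}
Together with \eqref{DF2}, this shows that for large $k$ the operator $\PP_{m+k}$ strictly contracts the seminorm $\osc g+p_0(4C_1)^{-1}\|Dg\|_\infty$. Thus $\osc\PP_kg$ decays exponentially.

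Now let $g=g(u,x)$ with $\osc g+\|Dg\|_\infty\le1$, and let $G_k(u)$ be the average of $\PP_kg(u,\cdot)$ over $\T^2$. For mean-zero $\rho_0\in L^2$ and $\kappa=0$, estimate \eqref{mix} gives
$$
\Bigl|\int\PP_kg(u_0,x)\rho_0(x)\dd x\Bigr|=\Bigl|\E\int g(u_k,y)\rho(k,y)\dd y\Bigr|\le Ce^{-\gamma k/2}\|\rho_0\|_0.
$$
So $\PP_kg(u,\cdot)-G_k(u)$ is exponentially small in $L^2$. It is uniformly Lipschitz by \eqref{DF2}, so it is exponentially small in the supremum norm. Applying the first case to $G_k$, we obtain $\osc\PP_kg\le Ce^{-\gamma'k}$.

A function that is $1$-Lipschitz on $Y^5\times\T^2$ can be approximated on $X\times\T^2$ within $CN^{-3}$ by a $C^1$ function with $\|Dg\|_\infty\le CN$. To see this, project onto the frequencies $|j|\le N$ and mollify. Hence the decay also holds in the dual-Lipschitz metric. The velocity has a stationary measure $\mu$ on the compact set $X$, and $\mu\times\Leb$ is stationary by incompressibility. This proves the first part of (iii).

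\paragraph{Step 4: the Lyapunov exponent.} The measure $\mu\times\Leb$ is ergodic. By Oseledets' theorem, there is $\lambda_+\ge0$ such that, for almost every initial point and noise, $r_n/n$ converges to $\lambda_+$ or $-\lambda_+$ for every $\theta_0$.

Let $\mathfrak m$ be any stationary measure of $\{z_n\}$ on $Z$. It projects to $\mu\times\Leb$. By (i), $\lambda_+>0$ and $r_n/n\to\lambda_+$ for $\mathfrak m\times\pP$-almost every point. Thus $\int\Psi\,\dd\mathfrak m=\lambda_+$, where $\Psi(z_0)=\E(r_1-r_0)$.

For any fixed $z_0$, almost surely every limit point of the empirical measures of $\{z_n\}$ is stationary (see \cite{FK}). Hence $n^{-1}\sum_{k<n}\Psi(z_k)\to\lambda_+$. Since $r_n-\sum_{k<n}\Psi(z_k)$ is a martingale with bounded increments, $r_n/n\to\lambda_+$ almost surely. Applying this to two basis vectors gives the limit for $|D_x\phi^n|$.\qed

\begin{remark}\label{R:stab}
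The proofs of \eqref{mom} with $p=2s$ and of (ii) use the law of the noise only through the bound on $\E|D_x\phi^nv|^{-2s}$ for a single $n$. The integrand is Lipschitz on $(\KK')^n$, uniformly in the initial data. So, for a given $s$, these conclusions hold for every law on $\KK'$ that is close enough to $\ell$ in the dual-Lipschitz metric. This includes sufficiently long truncations of \eqref{noise}, and some noises taking finitely many values.
\end{remark}

\section{Singular controls of the linearized Lagrangian flow}\label{S:lin}

\subsection{Forward and backward linear flows}

Let $\Pi$ be the Leray projection, and set
\begin{gather*}
L=-\nu\Delta,\qquad Q(u,w)=\Pi(\lag u,\nabla\rag w+\lag w,\nabla\rag u),\\
[u,w]=\lag u,\nabla\rag w-\lag w,\nabla\rag u.
\end{gather*}
For a divergence-free field $\xi$ and a point $q=(x,\theta,r)$, define
$$
\hat\xi(q)=\bigl(\xi(x),\ \lag D\xi(x)e_\theta,e_\theta^\perp\rag,\ \lag D\xi(x)e_\theta,e_\theta\rag\bigr)\in\R^4.
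$$
This is the tangent lift $(\xi(x),D\xi(x)v)$ written in the coordinates $v=e^re_\theta$. In particular, lifting commutes with Lie brackets. Our system reads
$$
\dot u+Lu+\tfrac12Q(u,u)=\eta,\qquad\dot q=\hat u(q).
$$
Its linearization with control $h$ is $\DD\tau=(h,0)$, where for $\tau=(w,\varkappa)$
$$
\DD\tau=\bigl(\dot w+Lw+Q(u,w),\ \dot\varkappa-D\hat u(q)\varkappa-\hat w(q)\bigr).
$$
Let $R(t,s)$ be the resolving operator of $\DD\tau=0$ in $\TT$. It is strongly continuous and uniformly bounded, and
$$
\sJ=R(1,0),\qquad\sA h=\int_0^1R(1,t)(h(t),0)\,\dd t.
$$

For $(z,\eta)\in Z\times\KK'$, the velocity is bounded in $C([0,1],V^8)$. So, for $3\le m\le7$, solutions of $\dot w+Lw+Q(u,w)=g$ satisfy the usual parabolic estimates on $[0,1]$:
\begin{equation}\label{par}
\begin{aligned}
\|w\|_{CV^m}+\|w\|_{L^2V^{m+1}}&\le C\bigl(\|w(0)\|_{V^m}+\|g\|_{L^2V^{m-1}}\bigr),\\
\|w(1)\|_{V^{m+1}}&\le C\bigl(\|w(0)\|_{V^m}+\|g\|_{L^2V^m}\bigr).
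\end{aligned}
\end{equation}

Consider two trajectories with data $(z,\eta)$ and $(z',\eta')$ and the same $r_0$. The difference $u-u'$ solves the above linear equation with coefficient $(u+u')/2$ and $g=\eta-\eta'$. By \eqref{par} with $m=7$, the point $u(1)$ is a Lipschitz function of the data with values in $V^8$.

Let $\mathsf Sg=\int_0^te^{-(t-s)L}g(s)\,\dd s$. We apply \eqref{par} to $u-u'-\mathsf S(\eta-\eta')$ and Gr\"onwall's lemma to $q-q'$. This gives
\begin{equation}\label{lip}
\mathsf d:=\|u-u'\|_{CV^7}+\sup_t|q-q'|\le C\bigl(d(z,z')+\|\mathsf S(\eta-\eta')\|_{CV^7}\bigr).
\end{equation}

Next, take solutions $(w,\varkappa)$ and $(w',\varkappa')$ of the two homogeneous linearized systems, with the same datum $\tau_0\in\TT_-$ at some initial time. By \eqref{par} with $m=3$, the functions $w,w'$ are bounded in $L^2V^4$ by $C|\tau_0|_{\TT_-}$. If the initial time is zero, so are $w(1),w'(1)$ in $V^4$.

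The equation for $w-w'$ has the source $Q(u'-u,w')$, which is bounded in $L^2V^3$ by $C\mathsf d|\tau_0|_{\TT_-}$. Also, $|\hat w(q)-\hat w(q')|\le C\|w\|_{V^4}|q-q'|$. Using \eqref{par} with $m=4$ and Gr\"onwall's lemma, we obtain
\begin{equation}\label{lipR}
\|R(1,t)-R'(1,t)\|_{\LL(\TT_-,\TT)}\le C\mathsf d,\qquad0\le t\le1.
\end{equation}
These estimates prove (H$_1$).

For $\sigma\in\TT^*$, put $\pi(t)=R(1,t)^*\sigma$. If $\tau\in H^1(0,1;\TT)$ has its first component in $L^2(0,1;Y^6)$, then Duhamel's formula gives
\begin{equation}\label{dual}
\frac{\dd}{\dd t}\lag\tau,\pi\rag=\lag\DD\tau,\pi\rag\quad\text{for a.e. }t.
\end{equation}

\subsection{Rigidity via saturation}

We now verify (H$_3$). For a pair $\bx=(\xi,\zeta)$ of divergence-free trigonometric polynomials with $\xi\in Y^4$, and for a field $e$, set
$$
\tau_\bx=(\xi,\hat\zeta(q)),\qquad e\star\bx=(Q(e,\xi),[e,\zeta]).
$$
We use the notation $\tau_\bx$ for pairs of less regular fields as well. Put $\xi_1=L\xi+Q(u,\xi)$, $\zeta_1=[u,\zeta]-\xi$, and $F=Lu+\frac12Q(u,u)$. A direct computation gives
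\begin{equation}\label{D2}
\DD\tau_\bx=\tau_{(\xi_1,\zeta_1)},\qquad\DD^2\tau_\bx=\tau_{\eta\star\bx}+G_\bx(u,q),
\end{equation}
where $G_\bx(u,q)=\tau_{(\xi_2,\zeta_2)}$ with
$$
\xi_2=L\xi_1+Q(u,\xi_1)-Q(F,\xi),\qquad\zeta_2=[u,\zeta_1]-\xi_1-[F,\zeta].
$$
The fields $\xi_2,\zeta_2\in V^4$ are polynomials in $u\in V^7$. So $G_\bx$ is Lipschitz, with values in $\TT$, for $u$ in bounded subsets of $Y^7$. Both $\tau_\bx$ and $\DD\tau_\bx$ have the regularity required in \eqref{dual}.

Let $(z,\eta,\sigma)\in\sS$, and let $\NN$ be the linear space of pairs $\bx$ such that the continuous function $\lag\tau_\bx,\pi\rag$ vanishes on $[0,1]$. The condition $\sA^*\sigma=0$ means that $(E_j,0)\in\NN$ for $j\in\II$. Consider the countable family
$$
\mathcal W=\{(E_k,0):k\in\Gamma\}\cup\{(0,E_k):k\in\Z^2_*\}.
$$

\begin{lemma}\label{L:type}
There are $\bx\in\mathcal W\cap\NN$ and $j\in\II$ such that $E_j\star\bx\notin\NN$.
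\end{lemma}

\begin{proof}
Suppose the contrary. For $j+k\ne0$, the complex modes $\epsilon_k=k^\perp e^{i\lag k,x\rag}$ satisfy
\begin{equation}\label{modes}
Q(\epsilon_j,\epsilon_k)=i\lag j^\perp,k\rag\frac{|k|^2-|j|^2}{|j+k|^2}\,\epsilon_{j+k},\qquad[\epsilon_j,\epsilon_k]=i\lag j^\perp,k\rag\,\epsilon_{j+k}.
\end{equation}
Let $\Gamma'$ be the set of $k\in\Gamma$ such that $(E_{\pm k},0)\in\NN$. It contains $\II$. By \eqref{modes}, it contains $k+j$ whenever $k\in\Gamma'$ and $j\in\II$ are non-parallel and of different lengths. Lemma~\ref{L:sat} gives $\Gamma'=\Gamma$. Hence the first component of $\pi(t)$ vanishes for all $t$.

Now apply \eqref{dual} and the first identity in \eqref{D2} to $\bx=(E_j,0)$. We find that $(0,E_j)\in\NN$ for $j\in\II$. Take non-parallel $j,j'\in\II$. By our assumption and \eqref{modes}, $(0,E_{\pm k})\in\NN$ for $k\in\{j,j',j+j'\}$.

Let $y=y(1)$. At this point, the field $k^\perp\cos\lag k,x-y\rag$ has value $k^\perp$ and zero derivative. The field $k^\perp\sin\lag k,x-y\rag$ has value zero and derivative $k^\perp\otimes k$. For our three values of $k$, these matrices span the traceless matrices. So the lifts of these fields span $\R^4$ at $q(1)$. Thus $\sigma=\pi(1)=0$, contradicting $|\sigma|=1$.
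\end{proof}

By Lemma~\ref{L:type}, $\sS$ is a countable union of sets indexed by $\bx\in\mathcal W$, $j\in\II$, an interval $I\subset[0,1]$ with rational endpoints, and an integer $l\ge1$. The set with a given index consists of the triples for which
\begin{equation}\label{type}
\lag\tau_\bx,\pi\rag=0\ \text{ on }[0,1],\qquad|\lag\tau_{E_j\star\bx},\pi\rag|\ge1/l\ \text{ on }I.
\end{equation}
Take two triples in the same set. Applying \eqref{dual} twice and using \eqref{D2}, we see that each of them satisfies
$$
\lag\tau_{\eta(t)\star\bx}+G_\bx(u,q),\pi\rag=0\quad\text{for a.e. }t.
$$
Define $\Theta h=\lag\tau_{h(t)\star\bx},\pi\rag$ using the first triple. This is a bounded linear map from $E$ to $L^2(0,1)$. Subtracting the two identities and using \eqref{lipR}, we get
$$
|\Theta(\eta-\eta')(t)|\le C\bigl(1+\|\eta'(t)\|_{V^7}\bigr)\bigl(\mathsf d+|\sigma-\sigma'|\bigr).
$$
Write $\eta-\eta'=h+g$ with $h\in L^2(I)E_j$ and $g\in E$. By \eqref{type}, $\|\Theta h\|_{L^2}\ge c\|h\|_E$. With \eqref{lip}, this gives
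\begin{equation}\label{final}
c\|h\|_E\le C\bigl(d(z,z')+|\sigma-\sigma'|+\|g\|_E+\|\mathsf Sh\|_{CV^7}\bigr),
\end{equation}
where $c,C>0$ depend only on the index.

By the Arzel\`a--Ascoli theorem, $\mathsf S:L^2(I)E_j\to C([0,1],V^7)$ is compact. Hence $C\|\mathsf Sh\|_{CV^7}\le\frac c2\|h\|_E$ on some subspace $F_i\subset L^2(I)E_j$ of finite codimension. For $h\in F_i$, the last term in \eqref{final} can be absorbed. Taking the infimum over $h\in F_i$, we obtain \eqref{rigid}. This proves (H$_3$).

\appendix
\section{Appendix}

\subsection{Saturation}

The following fact is due to Hairer and Mattingly \cite{HM}. We include a proof for completeness.

\begin{lemma}\label{L:sat}
Suppose that a set $\Gamma'\supset\II$ contains $k+j$ whenever $k\in\Gamma'$ and $j\in\II$ are non-parallel and of different lengths. Then $\Gamma'\supset\Gamma$.
\end{lemma}

\begin{proof}
If $\Gamma=\II$, there is nothing to prove. Otherwise, there are non-parallel $a,b\in\II$ with $|a|>|b|$ and $\lag a,b\rag\ge0$. Then $a+nb\in\Gamma'$ for all $n\ge0$.

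Let $R=\max_{j\in\II}|j|$. If $k\in\Gamma'$, $|k|>3R$, and $j\in\II$, then $k+j\in\Gamma'$. This is clear if $k$ is not parallel to $j$. If it is, choose $j'\in\II$ not parallel to $j$, and add successively $j'$, $j$, and $-j'$.

Any two points of $\Gamma$ far enough from the origin can be joined by steps from $\II$ outside the disc of radius $3R$. Indeed, the lattice has rank two, so we may follow a curve in the plane that avoids a larger disc. Thus $\Gamma'$ contains all the distant points of $\Gamma$.

Finally, given $k\in\Gamma$, choose $j\in\II$ not parallel to $k$ with $\lag k,j\rag\ge0$. Then $|k+nj|>|j|$ for $n\ge1$, and we can descend from $k+nj$, with $n$ large, to $k$.
\end{proof}

\subsection{Proof of the energy inequality}

The operator $\lag u,\nabla\rag$ is skew-symmetric in $L^2$. So its contribution to the left-hand side of \eqref{energy} is at most
$$
\sum_{k,l\ne0}|\lag u_{k-l},l\rag|\,\bigl||k|^{-2s}-|l|^{-2s}\bigr|\,|\rho_k||\rho_l|.
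$$
As $\lag u_{k-l},l\rag=\lag u_{k-l},k\rag$, the first factor is at most $|u_{k-l}|\min(|k|,|l|)$. By the mean value theorem,
$$
\min(|k|,|l|)\,\bigl||k|^{-2s}-|l|^{-2s}\bigr|\le2|k-l|\min(|k|,|l|)^{-2s}\le C|k-l|^2|k|^{-s}|l|^{-s}.
$$
Young's inequality and the bound $\sum_j|j|^2|u_j|\le C\|u\|_{V^4}$ give \eqref{energy}.

\end{document}
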